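\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gr}{\widetilde\nabla}
\newcommand{\hs}{\widehat\sigma}

\begin{document}
\title[Spectral hulls of composition operators]{Spectral Hulls of Composition Operators on Hardy and Bergman Spaces of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomial hull of the spectrum of every bounded composition operator with non-automorphic symbol on the Hardy space and the standard weighted Bergman spaces of the unit ball of $\mathbb C^d$. Neither univalence nor boundary regularity is assumed. The hull is generated by a disc, whose radius is a growth rate of Carleson constants, and by a set read off from the displacement and the derivative of the symbol at nearly periodic points. The method compares the operator with its action on Bergman spaces of large weight and rescales these to the Fock space. We deduce a Perron--Frobenius theorem for composition operators. We also compute the spectrum and essential spectrum of quasi-parabolic composition operators in every dimension.
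\end{abstract}
\maketitle

\section{introduction}

A translation $z\mapsto z+a$ of the upper half-plane with $\Im a>0$ induces a composition operator on $H^2(\D)$ whose spectrum is the spiral $\{e^{ita}:t\ge0\}\cup\{0\}$ (Cowen \cite{Co}). G\"ul \cite{Gu} replaced $a$ by a bounded analytic function $\psi$ with $\inf\Im\psi>0$, and called the resulting operators quasi-parabolic. For quasi-continuous $\psi$ he showed that the essential spectrum is the union of the spirals belonging to the cluster values of $\psi$ at infinity.

Behind these results is the problem of reading the spectrum of $C_\varphi f=f\circ\varphi$ from the dynamics of an arbitrary map $\varphi$. In one variable it has just been solved. Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite{GLM} treat all symbols except some parabolic ones of zero step, and Chen and Gao \cite{CG} find the spectrum and essential spectrum on $H^2(\D)$ for all symbols.

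Much less is known on the unit ball $\B$ of $\mathbb C^d$, where inner--outer factorization and the Koenigs model are not available. For automorphisms, compact operators and certain univalent maps with a fixed point, see \cite[Chapter 7]{CM}. Linear fractional maps are treated in \cite{Ba,BC,JC}, and \cite{BC} extends some of the results to other hyperbolic maps. Jury \cite{Ju} found the spectral radius for Schur class symbols. We know of no description, for $d\ge2$, that covers general parabolic maps.

In this paper we allow arbitrary symbols. For $\nu\ge d$ let $\Hh_\nu$ be the Hilbert space on $\B$ with kernel $(1-\langle z,w\rangle)^{-\nu}$. It is the Hardy space if $\nu=d$ and a weighted Bergman space if $\nu>d$. Let $\varphi$ be a holomorphic self-map of $\B$, with iterates $\varphi_n$. If $\varphi$ has a fixed point, we move it to $0$ by an automorphism and put $\tau=0$. Otherwise $\tau\in\partial\B$ is the Denjoy--Wolff point. Let $\gamma_z$ be the standard involution of $\B$ exchanging $0$ and $z$, and put
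\[
\beta(z,w)=\operatorname{artanh}|\gamma_z(w)|,\qquad s_q(z)=\beta(z,\varphi_q(z)).
\]
For a matrix $A$, let $\Pi(A)$ be the set of finite products of eigenvalues of $A$, with repetitions and the empty product allowed.

\begin{definition}\label{d:L}
A triple $(q,c,A)$ is a \emph{limit datum} of $\varphi$ if there are points $z_k\in\B$ and integers $N_k\to\infty$ such that
\begin{equation}\label{e:adm}
\sqrt{N_k}\,s_q(z_k)\to0,\qquad \sqrt{N_k}\,s_j(z_k)\to\infty\quad(0<j<q),
\end{equation}
and the maps $\phi_k=\gamma_{z_k}\circ\varphi_q\circ\gamma_{z_k}$ satisfy
\[
\phi_k'(0)\to A,\qquad \big(1-\langle\phi_k(0),\gamma_{z_k}(\tau)\rangle\big)^{N_k}\to c .
\]
The set $\Lambda$ is the closure of $\{1\}\cup\{\lambda:\lambda^q\in c\,\Pi(A)\text{ for some limit datum}\}$.
\end{definition}

For $z\mapsto z+a$ the numbers $c$ trace out Cowen's spiral. At a fixed point, $\Pi(A)$ is the set of products of multipliers familiar from compact operators. Note that $\Lambda$ does not depend on $\nu$. The space enters only through a number $\rho$, the growth rate of the Carleson constants of the iterates away from nearly periodic points (Definition \ref{d:rho}).

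We write $\widehat K$ for the polynomial hull of a compact set $K\subset\mathbb C$, that is, $K$ together with the bounded components of its complement. The essential and approximate point spectra are denoted by $\sigma_e$ and $\sigma_{ap}$.

\begin{thma}
Let $\varphi$ be a holomorphic self-map of $\B$, not an automorphism, such that $C_\varphi$ is bounded on $\Hh_\nu$. Put $\Sigma=\rho\overline\D\cup\Lambda$. Then
\[
\widehat{\sigma(C_\varphi)}=\widehat\Sigma .
\]
If $\T\not\subset\Sigma$, then $\sigma_{ap}(C_\varphi)\subset\Sigma$. If $\varphi$ has no fixed point, then $\widehat{\sigma_e(C_\varphi)}=\widehat\Sigma$ as well.
\end{thma}

It follows that the peripheral spectrum is always a whole circle or a finite set of roots of unity (Theorem B). For $d=\nu=1$ the results of \cite{CG} are more precise; Theorem A is new for $d\ge2$. It does not locate the holes of the spectrum, and for $d\ge2$ these occur even for non-automorphic linear fractional maps \cite{Ba,BC}. For quasi-parabolic maps of the ball we obtain the exact formula $\sigma=\sigma_e=\Lambda$, with no continuity hypothesis (Theorem C).

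The proof uses several known ideas. The separation of points of small step from the others also underlies \cite{CG}. Interpolation along orbits goes back to Kamowitz and to Cowen and MacCluer (see \cite{CM}). Proposition \ref{p:mono} is a form of Kacnel'son's theorem on triangular operators \cite{Ka}, which was applied to composition operators in \cite{CP}. Rescaling at a maximum point is the device of Zalcman's lemma \cite{Za}.

Section 2 contains notation and elementary estimates. Section 3 introduces the weighted spaces and the rescaling. Section 4 shows that $\Sigma$ lies in the hull of the spectrum. Section 5 proves the converse, and Theorems A and B. Section 6 treats quasi-parabolic maps.

\section{notation and preliminaries}

In Sections 2--5, $\varphi$ is as in Theorem A, $T=C_\varphi$, $\Hh=\Hh_\nu$ and $\hs=\widehat{\sigma(T)}$. Thus $\lambda\in\hs$ if and only if $|p(\lambda)|\le r(p(T))$ for all polynomials $p$, where $r$ is the spectral radius.

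We have $T1=1$. Also $0\in\sigma(T)$. Indeed, if $T$ were invertible, then $\psi=(T^{-1}z_1,\dots,T^{-1}z_d)$ would satisfy $\psi\circ\varphi=\mathrm{id}$, so $\varphi$ would be open. For $|\zeta|=1$ the functions $\langle\psi,\zeta\rangle^n=T^{-1}\langle\cdot,\zeta\rangle^n$ would be bounded in $\Hh$. Hence $\psi$ would map $\B$ into $\B$ and be the inverse of $\varphi$.

For the geometry of the ball we refer to \cite{Ru,Zh}. Let $B(a,t)$ be the $\beta$-ball and $G^t$ the $t$-neighbourhood of a set $G$. For $a\in\B$ and $b\in\overline\B$ put
\[
H_b(z)=\frac{1-|z|^2}{|1-\langle z,b\rangle|^2},\qquad J_a=1-|\gamma_a|^2=(1-|a|^2)H_a,
\]
and let $H=H_\tau$ and $\omega=H_0^{\nu/2}$. Then
\begin{equation}\label{e:coc}
H_b(\gamma_z(x))=H_b(z)H_{\gamma_z(b)}(x).
\end{equation}
The functions $\log H_b$ and $s_q$ are $2$-Lipschitz for $\beta$. By the lemmas of Schwarz--Pick and Wolff there is $C_1\ge1$ such that
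\begin{gather}
H\le H\circ\varphi,\qquad \omega\le C_1\,\omega\circ\varphi,\qquad J_a\le e^{2s_q(a)}J_a\circ\varphi_q,\label{e:mon}\\
s_q\circ\varphi\le s_q,\qquad |s_{j+lq}-s_j|\le l\,s_q\quad(j,l\ge0).\label{e:step}
\end{gather}

We need three facts about a holomorphic self-map $\phi$ of $\B$.
\begin{itemize}
\item[(F1)] If $\phi$ has no fixed point, its iterates converge to a point $b\in\partial\B$. There is $L\in(0,1]$ with $H_b\circ\phi\ge H_b/L$ and $(1-\langle\phi(tb),b\rangle)/(1-t)\to L$ as $t\uparrow1$.
\item[(F2)] If $\phi$ has a fixed point at which all eigenvalues of $\phi'$ lie in $\D\cup\{1\}$, its iterates converge.
\item[(F3)] If $H_a\circ\phi\ge H_a$ and $H_b\circ\phi\ge H_b$ for distinct $a,b\in\overline\B$, then $\phi$ has a fixed point.
\end{itemize}
For (F1) and (F2) see \cite{Ab} and \cite[Section 8.5]{Ru}. In (F3), if $a\in\B$, then $a$ is the only maximum point of $H_a$ and so is fixed. If $a,b\in\partial\B$, we may assume $b=-a$, and then $\{H_a\ge1\}\cap\{H_b\ge1\}=\{0\}$.

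We also use the following observation, which is seen by triangularizing $A$. On homogeneous polynomials of degree $l$, the eigenvalues of $G\mapsto G\circ A$ are the products of $l$ eigenvalues of $A$. On row vectors of such polynomials, the eigenvalues of $\theta\mapsto(\theta\circ A)A$ are the products of $l+1$ eigenvalues of $A$.

Let $\mu$ be the invariant measure on $\B$, let $dm=\omega^2d\mu$, and let $|\gr f(z)|=|(f\circ\gamma_z)'(0)|$. The Littlewood--Paley formula and the submean inequality give, for $0<t\le1$,
\begin{gather}
\|f\|^2\asymp|f(0)|^2+\|f\|_*^2,\qquad\text{where }\|f\|_*^2=\int_\B|\gr f|^2dm,\notag\\
|\gr f(z)|^2\omega(z)^2\le C_t\int_{B(z,t)}|\gr f|^2dm.\label{e:sub}
\end{gather}
Put
\[
\|d\varphi_n(z)\|=\|(\gamma_{\varphi_n(z)}\circ\varphi_n\circ\gamma_z)'(0)\|\le1,\qquad
\kappa_n(z)=\|d\varphi_n(z)\|\frac{\omega(z)}{\omega(\varphi_n(z))}\le C_1^n .
\]
By the chain rule,
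\begin{equation}\label{e:chain}
|\gr(f\circ\varphi_n)|\,\omega\le\kappa_n\cdot(|\gr f|\,\omega)\circ\varphi_n .
\end{equation}

\begin{definition}\label{d:rho}
For a Borel set $G\subset\B$ put
\[
\cc_n(G)^2=\sup_{a\in\B}\ \omega(a)^{-2}\int_{\varphi_n^{-1}(G\cap B(a,1))}\|d\varphi_n\|^2dm .
\]
Let $V_{\delta,n}=\{z:s_q(z)\ge\delta\text{ for }1\le q\le n\}$. The \emph{Carleson radius} of $\varphi$ is
\[
\rho=\sup_{\delta>0}\ \limsup_{n\to\infty}\ \cc_n(V_{\delta,n})^{1/n}.
\]
\end{definition}

These quantities are finite by Lemma \ref{l:ext} below.

\begin{lemma}\label{l:car}
Let $0<t,\delta\le1$ and let $f$ be holomorphic. Then
\begin{itemize}
\item[(i)] $\int_{\varphi_n^{-1}(G)}|\gr(f\circ\varphi_n)|^2dm\le C_t\,\cc_n(G)^2\int_{G^t}|\gr f|^2dm$;
\item[(ii)] $\cc_{n+l}(G)\le C_t\,\cc_n(\varphi_l^{-1}(G))\,\cc_l(G^t)$;
\item[(iii)] $\kappa_n(z)\le C_\delta\,\cc_n(V_{\delta/2,n})$ whenever $\varphi_n(z)\in V_{\delta,n}$.
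\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the chain rule, \eqref{e:sub} and Fubini's theorem. Let $F_1,\dots,F_d$ be the coordinates of $\gamma_a$. With constants depending only on $d$,
\begin{equation}\label{e:coord}
\sum_i|\gr(F_i\circ\varphi_n)|^2\asymp\|d\varphi_n\|^2\quad\text{on }\varphi_n^{-1}(B(a,2)).
\end{equation}
For (ii), apply (i) to the functions $F_i\circ\varphi_l$ and the set $\varphi_l^{-1}(G\cap B(a,1))$. The $t$-neighbourhood of this set lies in $\varphi_l^{-1}(G^t\cap B(a,2))$, and $B(a,2)$ is covered by boundedly many unit balls. For (iii), take $a=\varphi_n(z)$ and apply \eqref{e:sub} to $F_i\circ\varphi_n$ on $B(z,\delta/4)$, which $\varphi_n$ maps into $V_{\delta/2,n}\cap B(a,1)$.
\end{proof}

\begin{lemma}\label{l:slow}
Suppose that $s_Q(z_k)\to0$. Then there is a divisor $q$ of $Q$ such that, along a subsequence, $\gamma_{z_k}\circ\varphi_q\circ\gamma_{z_k}$ converges to a map $\phi$ with $\phi(0)=0$, and $(q,1,\phi'(0))$ is a limit datum.
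\end{lemma}

\begin{proof}
Take the least $q\ge1$ with $\liminf s_q(z_k)=0$, and a subsequence on which $s_q(z_k)\to0$ and the maps converge. By \eqref{e:step}, $q$ divides $Q$. Now let $N_k\to\infty$ so slowly that $N_ks_q(z_k)\to0$.
\end{proof}

\section{a scale of weighted spaces and a rescaling scheme}

In this section we let $C_\varphi$ act on spaces whose kernels are sharply concentrated. Put
\[
H(z,w)=\frac{1-\langle z,w\rangle}{(1-\langle z,\tau\rangle)(1-\langle\tau,w\rangle)},\qquad
K^N(z,w)=(1-\langle z,w\rangle)^{-\nu}H(z,w)^{-N}.
\]
For an integer $N\ge0$, $K^N$ is the kernel of $\Hh^N=(1-\langle z,\tau\rangle)^N\Hh_{\nu+N}$. Evaluation at $z$ has norm $1/\Omega(z)$ on this space, where
\[
\Omega=\omega H^{N/2}.
\]

If $|\tau|=1$, we take $\tau=(1,0,\dots,0)$ and use the Cayley transform to identify $\B$ with $\mathbb U=\{\zeta=(z,w):\Im z>|w|^2\}$. There
\[
H(\zeta,\zeta')=\frac{z-\overline{z'}}{2i}-\langle w,w'\rangle,\qquad H(\zeta)=\Im z-|w|^2 .
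\]
We write $\zeta+x=(z+x,w)$. Multiplication by $(2i/(z+i))^\nu$ maps $\Hh$ unitarily onto the space $\mathcal K$ with kernel functions $L_{\zeta}=H(\cdot,\zeta)^{-\nu}$. It turns $T$ into
\begin{equation}\label{e:sieg}
F\mapsto\chi\cdot F\circ\varphi,\qquad \chi(\zeta)=\Big(\frac{z'+i}{z+i}\Big)^\nu,\quad\text{where }(z',w')=\varphi(\zeta).
\end{equation}

\begin{proposition}\label{p:mono}
There is a spectral measure $E$ on $[0,\infty)$ such that the spaces $E(t,\infty)\Hh$ are invariant under $T$. It has no atoms if $|\tau|=1$. Moreover, for every $N$ and every polynomial $P$,
\[
\|P(C_\varphi)\|_{\Hh^N\to\Hh^N}\le\|P(T)\| .
\]
\end{proposition}

\begin{proof}
We construct $E$ so that, in addition,
\begin{equation}\label{e:hN}
K^N(z,w)=\int h_N(t)\,\langle E(dt)K^0_w,K^0_z\rangle
\end{equation}
with $h_N\ge0$ continuous and nondecreasing.

If $\tau=0$, let $E(\{n\})$ project onto the homogeneous polynomials of degree $n$. Invariance is clear, and \eqref{e:hN} holds with $h_N(t)=\prod_{j<N}(\nu+j+t)/(\nu+j)$.

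If $|\tau|=1$, we work in $\mathcal K$. The real translations $F\mapsto F(\cdot+x)$ form a unitary group $e^{ixD}$. Let $E$ be the spectral measure of $D$. The Gamma integral for $H(\zeta+x,\zeta')^{-\nu}$ shows that
\begin{equation}\label{e:spec}
\langle E(dt)L_{\zeta'},L_\zeta\rangle=\frac{2^\nu}{\Gamma(\nu)}e^{-2tH(\zeta,\zeta')}t^{\nu-1}dt\qquad\text{on }[0,\infty).
\end{equation}
This gives \eqref{e:hN} with $h_N(t)=(2t)^N\Gamma(\nu)/\Gamma(\nu+N)$. It also gives $F(\cdot+iy)=e^{-yD}F$ for $y>0$.

Let $F\in E(t,\infty)\mathcal K$. Then $|F(\zeta)|\le e^{-t(H(\zeta)-1)}\|F\|$ whenever $H(\zeta)\ge1$. For fixed $\zeta$ we have $H(\varphi(\zeta+iy))\ge y$, and $\chi(\zeta+iy)$ is bounded in $y\ge0$ by the Schwarz--Pick lemma. Hence
\[
\int e^{-ys}\langle E(ds)TF,L_\zeta\rangle=(TF)(\zeta+iy)=O(e^{-ty}).
\]
By the theorems of Phragm\'en--Lindel\"of and Paley--Wiener, a finite measure with such a Laplace transform is supported in $[t,\infty)$. This proves the invariance.

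Let $S=P(T)$. Invariance gives $E(t,\infty)S^*=E(t,\infty)S^*E(t,\infty)$, and therefore $\|E(t,\infty)S^*x\|\le\|S\|\,\|E(t,\infty)x\|$. Integrating against $dh_N$, we obtain
\[
\int h_N(t)\,\langle E(dt)S^*x,S^*x\rangle\le\|S\|^2\int h_N(t)\,\langle E(dt)x,x\rangle .
\]
Take for $x$ a finite combination of kernel functions. Since $T^*K^0_w=K^0_{\varphi(w)}$, formula \eqref{e:hN} turns this into the required bound for the adjoint of $P(C_\varphi)$ on $\Hh^N$.
\end{proof}

Now fix $z\in\B$ and $N\ge1$, and put
\[
w(\xi)=\gamma_z(\xi/\sqrt N),\qquad X=K^N(\cdot,z)/K^N(z,z).
\]
The usual identities for $\gamma_z$ give $H(z)/H(\gamma_z(x),z)=1-\langle x,\gamma_z(\tau)\rangle$ and
\begin{equation}\label{e:X}
X(\gamma_z(x))=(1-\langle x,z\rangle)^\nu(1-\langle x,\gamma_z(\tau)\rangle)^N,\qquad
|X|\,\Omega=\Omega(z)J_z^{(\nu+N)/2}.
\end{equation}
For a polynomial $G$ on $\mathbb C^d$, let $\|G\|_F^2=\pi^{-d}\int|G|^2e^{-|\xi|^2}$ be its Fock norm. The monomial $x^\alpha$ has squared norm at most $\alpha!/N^{|\alpha|}$ in $\Hh_{\nu+N}$. By M\"obius invariance of that space,
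\begin{equation}\label{e:test}
f_G=X\cdot G(\sqrt N\gamma_z)\quad\text{satisfies}\quad\|f_G\|_{\Hh^N}\le\Omega(z)\|G\|_F .
\end{equation}

\begin{lemma}\label{l:fock}
Let $z=z_k$ and $N=N_k\to\infty$, with $\sqrt{N_k}\,s_q(z_k)$ bounded. Put $\phi_k=\gamma_{z_k}\circ\varphi_q\circ\gamma_{z_k}$. Along a subsequence, locally uniformly on $\mathbb C^d$,
\[
\Phi_k(\xi)=\sqrt{N_k}\,\phi_k(\xi/\sqrt{N_k})\to A\xi+v,\qquad
u_k(\xi)=\frac{X(\varphi_q(w(\xi)))}{X(w(\xi))}\to u(\xi),
\]
where $A=\lim\phi_k'(0)$ and $u$ is entire. If \eqref{e:adm} holds, then $v=0$ and the subsequence defines the limit datum $(q,u(0),A)$.
\end{lemma}

\begin{proof}
The first limit follows from Cauchy's estimates for $\phi_k$. By \eqref{e:mon} and \eqref{e:X},
\begin{equation}\label{e:ratio}
|X(\varphi_j(w))/X(w)|\le C_1^j\big(J_z(\varphi_j(w))/J_z(w)\big)^{(\nu+N)/2}.
\end{equation}
Since $J_z\le1$ and $J_z(w(\xi))=1-|\xi|^2/N$, the $u_k$ are locally bounded. The value $u(0)$ is found from \eqref{e:X}.
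\end{proof}

\section{lower bounds for polynomials in a composition operator}

In this section we show that $\Sigma\subset\hs$. Throughout, $P(\lambda)=\sum_jb_j\lambda^j$ is a polynomial.

\begin{proposition}\label{p:L}
$\Lambda\subset\hs$.
\end{proposition}

\begin{proof}
Let $\lambda^q\in c\,\Pi(A)$ for a limit datum $(q,c,A)$. Take $u$ from Lemma \ref{l:fock} and put $SG=u\cdot G\circ A$. For a polynomial $G$ and $w=w(\xi)$, Proposition \ref{p:mono}, \eqref{e:X} and \eqref{e:test} give
\[
\Big|\sum_jb_j\frac{X(\varphi_j(w))}{X(w)}G(\eta_j)\Big|\le\|P(T)\|\,\|G\|_F\,J_z(w)^{-(\nu+N)/2},
\]
where $\eta_j=\sqrt N\gamma_z(\varphi_j(w))$. Let $k\to\infty$. If $q\nmid j$, then $|\eta_j|\to\infty$ by \eqref{e:adm} and \eqref{e:step}. The $j$th term is $O(|G(\eta_j)|e^{-|\eta_j|^2/2})$ by \eqref{e:ratio}, so it tends to $0$. Therefore
\[
\Big|\sum_lb_{lq}(S^lG)(\xi)\Big|\le\|P(T)\|\,\|G\|_F\,e^{|\xi|^2/2}.
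\]

On jets at $0$ the operator $S$ is block triangular, with diagonal blocks $G\mapsto c\,G\circ A$. So there is a nonzero functional $\ell$, depending on a finite jet, with $\ell\circ S=\lambda^q\ell$. Choose $G$ with $\ell(G)=1$. Cauchy's estimates give
\[
\Big|\frac1q\sum_{\zeta^q=1}P(\zeta\lambda)\Big|=\Big|\sum_lb_{lq}\lambda^{lq}\Big|\le C\|P(T)\|,
\]
with $C$ independent of $P$. Take $P=P_0p^n$, where $P_0(\lambda)=1$ and $P_0$ vanishes at the points $\zeta\lambda\ne\lambda$. Taking $n$th roots gives $|p(\lambda)|\le r(p(T))$.
\end{proof}

The next proposition is needed in Section 5.

\begin{proposition}\label{p:drift}
Suppose that for each $n$ there are $y\in\B$ and $0<\epsilon\le1/n$ such that the points $y_j=\varphi_j(y)$ satisfy
\[
\beta(y_i,y_j)\ge\epsilon(j-i),\qquad H(y_n)\le e^{Cn\epsilon^2}H(y),\qquad \omega(y_j)\le e^{o(n)}\omega(y)
\]
for $0\le i<j\le n$, where $C$ does not depend on $n$. Then $\overline\D\subset\hs$.
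\end{proposition}

\begin{proof}
Fix $\theta>0$, and let $\deg P\le n$ and $N=\lceil\theta/\epsilon^2\rceil$. Fix $l\le n$, take $z=y_l$, and put $\xi_j=\sqrt N\gamma_z(y_j)$. Then $|\xi_j|\ge\frac12\sqrt\theta\,|j-l|$. Hence the polynomial
\[
G(\xi)=\prod_{j\le n,\ j\ne l}\big(1-\langle\xi,\xi_j\rangle/|\xi_j|^2\big)
\]
satisfies $|G(\xi)|\le\exp(4\theta^{-1/2}(1+\log n)|\xi|)$, and so $\|G\|_F\le e^{o(n)}$.

The function $f_G$ equals $1$ at $y_l$ and vanishes at the other $y_j$. Thus $b_l=(P(C_\varphi)f_G)(y)$. By Proposition \ref{p:mono} and \eqref{e:test},
\[
|b_l|\le\|P(T)\|\,\|G\|_F\,\Omega(y_l)/\Omega(y)\le e^{C\theta n/2+o(n)}\|P(T)\| .
\]
Apply this to the powers of a polynomial $p$, sum over $l$, and take roots. Letting $\theta\to0$ gives $\max_{\overline\D}|p|\le r(p(T))$.
\end{proof}

To reach the disc $\rho\overline\D$, we must isolate one term of $P(T)$ along all orbits through a given ball simultaneously.

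\begin{lemma}\label{l:ext}
We have $\cc_n(\B)\le C\|T^n\|$. For $\delta,\eta>0$ there is $C_{\delta,\eta}$ such that, if $\deg P\le L$ and $0\le n\le L$, then
\[
|b_n|\,\cc_n\big(\varphi_{L-n}^{-1}(V_{\delta,L})\big)\le C_{\delta,\eta}\,e^{\eta L}\|P(T)\| .
\]
\end{lemma}

\begin{proof}
Choose $0<\epsilon<1/40$ with $(1-20\epsilon)^2\ge e^{-\eta}$. Fix $a\in\B$ and let
\[
Z=\{z:\varphi_L(z)\in V_{\delta,L},\ \varphi_n(z)\in B(a,1)\}.
\]
For $z\in Z$ the points $x_j=\gamma_a(\varphi_j(z))$, $0\le j\le L$, are $\delta$-separated by \eqref{e:step}, and $|x_n|<\tanh1<4/5$. For $j\ne n$ define
\[
g_j(x)=
\begin{cases}
\dfrac{|x_j|-\langle x,x_j/|x_j|\rangle}{1+3\epsilon-\langle x,x_j/|x_j|\rangle}&\text{if }|x_j|\ge1-\epsilon,\\[3mm]
\dfrac{\langle x-x_j,x_n-x_j\rangle}{3|x_n-x_j|}&\text{if }|x_j|<1-\epsilon .
\end{cases}
\]
Each $g_j$ vanishes at $x_j$ and has modulus at most $1$ on $(1+\epsilon)\B$. In the first case $|g_j(x_n)|\ge1-20\epsilon$. The second case occurs a bounded number of times, and there $|g_j(x_n)|$ is bounded below. These two bounds depend only on $d$, $\delta$ and $\epsilon$.

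Put $G_z(x)=\langle x-x_n,v\rangle\prod_{j\ne n}g_j(x)^2$, with $v$ a unit vector. Let $U$ be the unitary operator $G\mapsto\omega(a)K^0_a\cdot G\circ\gamma_a$ on $\Hh$. The function $UG_z$ has a double zero at $\varphi_j(z)$ for each $j\ne n$. So by \eqref{e:coord} we can choose $v$ such that
\[
|\gr(P(T)UG_z)(z)|\ge c_{\delta,\eta}\,e^{-\eta L}|b_n|\,\|d\varphi_n(z)\|/\omega(a).
\]

Expand $G_z$ in the normalized monomials $h_\alpha$ of $\Hh$. Since $G_z((1+\epsilon)\,\cdot)$ has norm at most $3$, the Cauchy--Schwarz inequality gives
\[
|\gr(P(T)UG_z)(z)|^2\le9\sum_\alpha(1+\epsilon)^{-2|\alpha|}\,|\gr(P(T)Uh_\alpha)(z)|^2 .
\]
The functions $Uh_\alpha$ do not depend on $z$. Hence the $m$-integral of the right side over $Z$ is at most $C_\epsilon\|P(T)\|^2$. This proves the second assertion. The first follows in the same way, with $P(\lambda)=\lambda^n$, $Z=\varphi_n^{-1}(B(a,1))$ and no factors $g_j$.
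\end{proof}

\begin{proposition}\label{p:rho}
$\rho\overline\D\subset\hs$.
\end{proposition}

\begin{proof}
Since $0\in\sigma(T)$, we may assume $\rho>0$. Given $\eta>0$, choose $\delta\le1$ such that $\cc_L(V_{\delta,L})\ge(\rho e^{-\eta})^L$ for infinitely many $L$. We also have $\cc_l(V_{\delta/2,l})\le C(\rho e^\eta)^l$ for all $l$. For these $L$ and all $n\le L$, Lemma \ref{l:car}(ii) with $t=\delta/4$ gives
\[
\cc_n\big(\varphi_{L-n}^{-1}(V_{\delta,L})\big)\ge c\,\rho^ne^{-2\eta L}.
\]
By Lemma \ref{l:ext}, $\max_{\rho\overline\D}|P|\le C(L+1)e^{3\eta L}\|P(T)\|$ whenever $\deg P\le L$. Take $P=p^{\lfloor L/\deg p\rfloor}$, take roots, and let first $L\to\infty$ and then $\eta\to0$.
\end{proof}

\section{main results}

We now show that $\Sigma$ accounts for the whole hull. The plan is to locate a point where an approximate eigenfunction is large and to rescale there. Put
\[
[g]_a=\sup_\B|\gr g|\,\omega\,J_a^{(d+1)/2},\qquad \Delta_jf=f\circ\varphi_j-\lambda^jf .
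\]

\begin{lemma}\label{l:sel}
Let $\lambda\in\sigma_{ap}(T)$, $\lambda\ne1$ and $|\lambda|>\rho$. Then $|\lambda|\le1$, and there are $f_k\in\Hh$, $a_k\in\B$ and $q_k\ge1$ such that
\[
s_{q_k}(a_k)\to0,\qquad|\gr f_k(a_k)|\,\omega(a_k)=1,\qquad[\Delta_jf_k]_{a_k}\to0\quad\text{for each }j.
\]
If $\lambda$ has a weakly null sequence of approximate eigenvectors, we can also arrange that $|\gr f_k|\,\omega J_{a_k}^{(d+1)/2}\to0$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Since $\lambda\ne1$, there is a bounded sequence of functions $f$ with $\|f\|_*=1$ and $\|\Delta_jf\|_*\to0$ for every $j$. Fix $\delta<1$. Apply Lemma \ref{l:car}(i) with $t=\delta$ to $V_{\delta,n}$ and to its complement. For a fixed, sufficiently large $n\ge1/\delta$ we get
\[
|\lambda|^n-o(1)\le\|T^nf\|_*\le\tfrac12|\lambda|^n+C\Big(\int_{\B\setminus V_{3\delta,n}}|\gr f|^2\omega^2d\mu\Big)^{1/2}.
\]
So the last integral is bounded below along the sequence.

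The integral $\int J_a(w)^{d+1}d\mu(a)$ is finite and independent of $w$. Hence \eqref{e:sub} gives $\int[g]_a^2\,d\mu(a)\le C\|g\|_*^2$. Consequently, for some $f$ and some $a\notin V_{3\delta,n}$,
\[
\sum_{j\le n}[\Delta_jf]_a^2<\delta^2|\gr f(a)|^2\omega(a)^2 .
\]
In the weakly null case we may add $\sup_{B(0,n)}|\gr f|^2\omega^2J_a^{d+1}$ to the left side, because its integral in $a$ also tends to $0$. Taking $\delta=1/k$ and normalizing, we obtain $f_k$, $a_k$ and $q_k\le n$. In addition, $[\Delta_{q_k}f_k]_{a_k}\to0$.

To bound $|\lambda|$, put $|g|_k=\omega(a_k)\sup|\gr g|\,J_{a_k}^{(d+1+\nu)/2}$. Since $\omega(a)J_a^{\nu/2}\le2^\nu\omega$, we have $|g|_k\le2^\nu[g]_{a_k}$. Also $1\le|f_k|_k<\infty$, and $|f_k\circ\varphi_{q_k}|_k\le(1+o(1))|f_k|_k$ by \eqref{e:mon}. Thus $|\lambda|^{q_k}\le1+o(1)$.
\end{proof}

In particular $r(T)\le\max(1,\rho)$, which will settle the case $\T\subset\Sigma$. From here through Proposition \ref{p:up} we assume
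\begin{equation}\label{e:H}
\rho<1\qquad\text{and}\qquad\T\not\subset\Lambda .
\end{equation}

\begin{lemma}\label{l:per}
If $s_{q_k}(a_k)\to0$ for some integers $q_k\ge1$, then $s_q(a_k)\to0$ along a subsequence, for a fixed $q\ge1$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $s_j(a_k)\to\delta_j\in[0,\infty]$ for every $j\ge1$. Suppose that no $\delta_j$ vanishes.

First suppose that all $\delta_j$ exceed some $\delta\in(0,1)$. Let $z_k$ be a point of least modulus among $\varphi_i(a_k)$, $0\le i<q_k$, and fix $n$. By \eqref{e:step}, $\varphi_n(z_k)$ is at distance $o(1)$ from one of these points, so $\omega(\varphi_n(z_k))\le(1+o(1))\omega(z_k)$. Both $z_k$ and $\varphi_n(z_k)$ lie on the orbit between $a_k$ and $\varphi_{(n+1)q_k}(a_k)$, and these two points are at distance $o(1)$. Since $H$ and the $s_j$ are monotone along orbits, we get $H(\varphi_n(z_k))/H(z_k)\to1$, and $\varphi_n(z_k)\in V_{\delta,n}$ for large $k$.

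Write $z=z_k$, $z'=\varphi_n(z)$ and $\phi=\gamma_{z'}\circ\varphi_n\circ\gamma_z$. By \eqref{e:coc}, the inequality $H\circ\varphi_n\ge H$ at $\gamma_z(x)$ reads
\[
0\le\log\frac{H(z')}{H(z)}+2\Re\langle\phi'(0)x,\gamma_{z'}(\tau)\rangle-2\Re\langle x,\gamma_z(\tau)\rangle+O(|x|^2).
\]
It follows that $\|d\varphi_n(z)\|\ge|\gamma_z(\tau)|-o(1)$. Here $|\gamma_z(\tau)|=1$ if $|\tau|=1$. If $\tau=0$, then $|\gamma_z(\tau)|\ge\tanh(\delta/2)$ because $s_1(z)\ge\delta$. Thus $\liminf_k\kappa_n(z_k)\ge\tanh(\delta/2)$ for every $n$. By Lemma \ref{l:car}(iii) this contradicts $\rho<1$.

So $\inf\delta_j=0$. Choose $Q$ with $\delta_Q<\infty$, and now let $\phi$ be a limit of $\gamma_{a_k}\circ\varphi_Q\circ\gamma_{a_k}$. Its iterates satisfy $0<\beta(0,\phi_{lj}(0))\le lQ\delta_j$. Hence $0$ is recurrent for every $\phi_l$ and is not periodic. By (F1), $\phi$ has a fixed point $x$. By (F2), $\phi'(x)$ has a unimodular eigenvalue that is not a root of unity. Lemma \ref{l:slow}, applied at the points $\gamma_{a_k}(x)$, gives a limit datum $(q,1,A)$ with $A^{Q/q}$ similar to $\phi'(x)$. Therefore $\T\subset\Lambda$, contrary to \eqref{e:H}.
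\end{proof}

Suppose now that
\begin{equation}\label{e:bad}
\lambda\in\sigma_{ap}(T),\qquad|\lambda|>\rho,\qquad\lambda\notin\Lambda .
\end{equation}
Take $f_k$ and $a_k$ from Lemma \ref{l:sel}. By Lemma \ref{l:per} we may assume that $s_{q_0}(a_k)\to0$ for a fixed $q_0$. For a fixed integer $N>d$ put
\[
W_k=|\gr f_k|\,\omega J_{a_k}^{N/2},\qquad M_k=\max_\B W_k\ge1 .
\]
The maximum exists because $|\gr f_k|\,\omega$ is bounded. For each fixed multiple $j$ of $q_0$, \eqref{e:mon} and \eqref{e:chain} give, uniformly in $x$,
\begin{equation}\label{e:key}
|\lambda|^jW_k(x)\le(1+o(1))\,\kappa_j(x)\,W_k(\varphi_j(x))+o(1).
\end{equation}

\begin{lemma}\label{l:peak}
Assume \eqref{e:bad}.
\begin{itemize}
\item[(i)] There is no subsequence with points $x_k,z_k$ such that $W_k(x_k)/M_k$ is bounded below, $\beta(x_k,z_k)$ is bounded, and $\inf_{q\ge1}s_q(z_k)\to0$.
\item[(ii)] There are a constant $C_0$ and a multiple $Q$ of $q_0$, both independent of $N$, and points $y_k$ such that $W_k(y_k)\ge M_k/C_0$ and $s_Q(y_k)\le Q$ for large $k$, and $\gamma_{y_k}(a_k)-\gamma_{y_k}(\tau)\to0$.
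\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that such points exist. By Lemma \ref{l:per} we may apply Lemma \ref{l:slow} to $z_k$, and we obtain $q$ and $\phi$. The logarithm of the weight in $W_k$ is uniformly Lipschitz. So the functions
\[
F_k=(f_k\circ\gamma_{z_k}-f_k(z_k))/|\gr f_k(x_k)|
\]
form a normal family. Any limit $F$ is nonconstant, vanishes at $0$, and satisfies $F\circ\phi=\lambda^qF$. Comparing the homogeneous terms of lowest degree gives $\lambda^q\in\Pi(\phi'(0))$. Thus $\lambda\in\Lambda$, a contradiction.

(ii) By Lemma \ref{l:car}(iii) there is a multiple $j$ of $q_0$ such that $\kappa_j<|\lambda|^j/2$ on $\varphi_j^{-1}(V_{1,j})$. Let $W_k(x_k)=M_k$ and $y_k=\varphi_j(x_k)$. For large $k$, \eqref{e:key} shows that $y_k\notin V_{1,j}$ and $W_k(y_k)\ge M_k/C_0$, where $C_0=2(C_1/|\lambda|)^j$. By \eqref{e:step}, $s_Q(y_k)\le Q$ for $Q=j!$.

Along a subsequence, let $\gamma_{y_k}(a_k)\to a$, $\gamma_{y_k}(\tau)\to b$ and $\gamma_{y_k}\circ\varphi_Q\circ\gamma_{y_k}\to\phi$. By \eqref{e:coc} and \eqref{e:mon}, $H_a\circ\phi\ge H_a$ and $H_b\circ\phi\ge H_b$. If $a\ne b$, then $\phi$ has a fixed point $x$ by (F3), and the points $\gamma_{y_k}(x)$ contradict (i).
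\end{proof}

\begin{lemma}\label{l:circle}
$\T\not\subset\hs$.
\end{lemma}

\begin{proof}
Suppose that $\T\subset\hs$, and choose $\lambda\in\T\setminus\Lambda$. Since $r(T)\le1$, $\lambda$ is a non-isolated boundary point of $\sigma(T)$. It therefore has a weakly null sequence of approximate eigenvectors \cite[Chapter XI]{Cn}. Apply Lemma \ref{l:peak} with $N=d+1$. By the last part of Lemma \ref{l:sel}, $|y_k|\to1$.

We claim that $\gamma_{y_k}(0)-\gamma_{y_k}(\tau)\to0$. This is trivial if $\tau=0$, so let $|\tau|=1$. We have
\[
1-\langle\gamma_y(\tau),\gamma_y(0)\rangle=(1-|y|^2)/(1-\langle\tau,y\rangle).
\]
If the claim fails, a subsequence of $(y_k)$ lies in a Kor\'anyi region at $\tau$. It is then at bounded distance from points $t_k\tau$ with $t_k\to1$. Since $s_{q_0}(a_k)\to0$, the number $L$ in (F1) equals $1$. The two assertions about $L$ then give $J_{t\tau}(\varphi(t\tau))\to1$, so $s_1(t_k\tau)\to0$. This contradicts Lemma \ref{l:peak}(i), and the claim follows.

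Fix a multiple $j$ of $Q$, so that $s_j(y_k)\le j$. By the claim and \eqref{e:coc},
\[
\frac{\omega(\varphi_j(y_k))}{\omega(y_k)}=(1+o(1))\Big(\frac{H(\varphi_j(y_k))}{H(y_k)}\Big)^{\nu/2}\ge1-o(1).
\]
So $\kappa_j(y_k)\le1+o(1)$. As $|\lambda|=1$, \eqref{e:key} gives, for large $k$,
\[
W_k(\varphi_j(y_k))\ge M_k/(2C_0),\qquad\kappa_j(y_k)\ge1/(2C_0).
\]
Given $\delta>0$, the second inequality and Lemma \ref{l:car}(iii) force $\varphi_j(y_k)\notin V_{\delta,j}$ once $j$ is large, because $\rho<1$. If we let $j\to\infty$ slowly with $k$, the points $\varphi_j(y_k)$ contradict Lemma \ref{l:peak}(i).
\end{proof}

\begin{proposition}\label{p:up}
Under \eqref{e:H} we have $\sigma_{ap}(T)\subset\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ satisfies \eqref{e:bad}, and fix $N>d$. By Lemma \ref{l:peak}(ii) and \eqref{e:coc}, the oscillation of $\log(J_{a_k}/H)$ on $B(y_k,N)$ tends to $0$. Take one large $k$ and multiply $f_k$ by a constant. We obtain a point $y$ and a function $f$, both depending on $N$, such that $s_Q(y)\le Q$ and $W=|\gr f|\,\Omega$ satisfies $W(y)=1$ and
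\begin{equation}\label{e:peak}
W\le2C_0,\qquad|\gr\Delta_jf|\,\Omega\le1/N\quad(j\le N)\qquad\text{on }B(y,N).
\end{equation}
From now on $N\to\infty$ and $y_j=\varphi_j(y)$.

\emph{Step 1: the orbit of $y$.} Let $j$ be a fixed multiple of $Q$. Then $\beta(y,y_j)\le j$. For large $N$, \eqref{e:chain} and \eqref{e:peak} give
\[
\tfrac12|\lambda|^j\le\kappa_j(y)\cdot\big(H(y)/H(y_j)\big)^{N/2}\cdot W(y_j).
\]
The three factors are at most $C_1^j$, $1$ and $2C_0$. Hence, with $C_2$ independent of $j$,
\begin{equation}\label{e:three}
\kappa_j(y)\ge\frac{|\lambda|^j}{4C_0},\qquad H(y_j)\le e^{C_2j/N}H(y),\qquad W(y_j)\ge\frac{|\lambda|^j}{2C_1^j}.
\end{equation}
Since $H$ increases along orbits, the middle inequality holds for every fixed $j$ after enlarging $C_2$.

Given $\delta>0$, the first inequality and Lemma \ref{l:car}(iii) provide a multiple $i$ of $Q$ with $y_i\notin V_{\delta,i}$ for all large $N$. So $\beta(y,y_{i+lq'})\le i+l\delta$ for some $q'\le i$ and all $l$. By \eqref{e:mon},
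\begin{equation}\label{e:om}
\omega(y_j)\le C_1^ie^{\nu(i+j\delta)}\omega(y)\qquad(j\ge0).
\end{equation}

Pass to a subsequence on which $\sqrt N\beta(y_i,y_j)\to d_{ij}\in[0,\infty]$ for all $i<j$. Note that $d_{i+1,j+1}\le d_{ij}$. We claim that
\begin{equation}\label{e:nodrift}
\inf_{i<j}\ d_{ij}/(j-i)=0 .
\end{equation}
Suppose instead that the infimum exceeds some $c>0$. For each $n$ take $N$ large and $\epsilon=c/\sqrt N$. By \eqref{e:three} and \eqref{e:om}, the hypotheses of Proposition \ref{p:drift} hold. This contradicts Lemma \ref{l:circle}.

\emph{Step 2: a limit datum.} By \eqref{e:nodrift} some $d_{ij}$ is finite. Let $q$ be the least difference $j-i$ for which this happens. Choose a positive multiple $i_0$ of $Q$ with $d_{i_0,i_0+q}<\infty$. Lemma \ref{l:fock}, applied at the points $y_{i_0}$, gives an affine limit $\Phi(\xi)=A_0\xi+v$.

The map $\Phi$ has a fixed point. Otherwise $v$ is not in the range of $I-A_0$, so there is a unit vector $v'$ with $A_0^*v'=v'$ and $\langle v,v'\rangle\ne0$. Then $\langle\Phi^l(0),v'\rangle=l\langle v,v'\rangle$. By shifting indices forward we get $d_{i,i+lq}\ge l|\langle v,v'\rangle|$ for all $i$ and $l$. If $q\nmid j-i$, then $d_{ij}=\infty$, by shifting forward and using \eqref{e:step} and the minimality of $q$. This contradicts \eqref{e:nodrift}.

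Let $\Phi(\xi_0)=\xi_0$ and put $z=\gamma_{y_{i_0}}(\xi_0/\sqrt N)$. These points satisfy \eqref{e:adm}. Lemma \ref{l:fock}, now applied at the points $z$, gives an entire function $u$ and a limit datum $(q,u(0),A)$.

\emph{Step 3: the limit equation.} With $X$ and $w(\xi)$ centred at $z$, consider the row vectors
\[
\theta_N(\xi)=\frac{\Omega(z)}{X(w(\xi))}\,(f\circ\gamma_z)'(\xi/\sqrt N).
\]
By \eqref{e:X}, $|\theta_N(\xi)|=(1+o(1))\,W(w(\xi))\,e^{|\xi|^2/2}$ locally uniformly. So the $\theta_N$ are locally bounded by \eqref{e:peak}. The point $y_{i_0}$ corresponds to bounded values of $\xi$, so by \eqref{e:three} a limit $\theta$ is not identically zero.

Differentiate $f\circ\varphi_q=\lambda^qf+\Delta_qf$ and use \eqref{e:peak}. In the limit,
\[
u(\xi)\,\theta(A\xi)A=\lambda^q\theta(\xi).
\]
The homogeneous terms of lowest degree give $\lambda^q\in u(0)\Pi(A)$. Thus $\lambda\in\Lambda$, which contradicts \eqref{e:bad}.
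\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions \ref{p:L} and \ref{p:rho} give $\Sigma\subset\hs$. By Lemma \ref{l:sel}, $r(T)\le\max(1,\rho)$. If $\T\subset\Sigma$, it follows that both hulls equal $\max(1,\rho)\overline\D$. Otherwise \eqref{e:H} holds, and Proposition \ref{p:up} gives $\partial\sigma(T)\subset\sigma_{ap}(T)\subset\Sigma$. Hence $\hs=\widehat\Sigma$.

Let $|\tau|=1$. A point of $\hs\setminus\widehat{\sigma_e(T)}$ would be isolated in $\hs$, with a nonzero Riesz projection $R$ of finite rank \cite[Chapter XI]{Cn}. By Runge's theorem, $R$ is a norm limit of polynomials in $T$, so it leaves each $E(t,\infty)\Hh$ invariant. Then $RE(t,\infty)$ is idempotent, and its trace is an integer. Since $E$ has no atoms, this trace is continuous in $t$. It equals the rank of $R$ at $t=0$ and tends to $0$ as $t\to\infty$. So $R=0$, a contradiction.
\end{proof}

\begin{thmb}
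Under the hypotheses of Theorem A the following hold.
\begin{itemize}
\item[(i)] The spectral radius is $r=\max(1,\rho)$, and $r\in\sigma(C_\varphi)$.
\item[(ii)] If $r=1$, then $\widehat{\sigma(C_\varphi)}$ contains all positive powers of each of its points.
\item[(iii)] Either $r\T\subset\sigma(C_\varphi)$, or $r=1$ and $\sigma(C_\varphi)\cap\T$ is a finite union of finite subgroups of $\T$.
\item[(iv)] If $\mathbb C\setminus\Sigma$ is connected and $\Lambda$ has empty interior, then $\sigma(C_\varphi)$ and $\Lambda$ coincide outside $\rho\overline\D$.
\end{itemize}
\end{thmb}

\begin{proof}
We have $1\in\sigma(T)$, $\rho\overline\D\subset\hs\subset\max(1,\rho)\overline\D$ and $\partial\hs\subset\sigma(T)$. This gives (i), and (iii) when $\rho\ge1$. Replacing $N_k$ by $nN_k$ turns a limit datum $(q,c,A)$ into $(q,c^n,A)$. So if $r=1$, then $\Sigma$ is stable under $\lambda\mapsto\lambda^n$, and so is its hull. This is (ii). A closed subset of $\T$ that is stable under powers is either $\T$ or a finite union of finite subgroups, which gives (iii). In (iv), $\hs=\Sigma$ and every point of $\Lambda\setminus\rho\overline\D$ lies in $\partial\hs$.
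\end{proof}

\section{further results}

We finish by computing $\Lambda$ for the maps that correspond to those of \cite{Gu}. Write the points of $\mathbb U$ as $\zeta=(z,v,w)$, so that $H(\zeta)=\Im z-|v|^2-|w|^2$. Either group of variables $v$, $w$ may be absent. Let
\begin{equation}\label{e:qp}
\varphi(\zeta)=(z+\psi(\zeta),\,v,\,M(\zeta)w),
\end{equation}
where $\psi$ is holomorphic with $0<|\psi|\le C\Im\psi$, and $M$ is a holomorphic matrix function with $\|M\|_\infty<1$. Since $H\circ\varphi>H$, there is no fixed point, and by (F3) the Denjoy--Wolff point is $\infty$.

\begin{proposition}\label{p:ex}
For the map \eqref{e:qp}, $\Lambda$ is the closure of $\{1\}\cup\bigcup e^{ita}\,\Pi(A)$. The union is over $t\ge0$ and over all limits $(a,A)$ of $(\psi/|\psi|,M)$ along sequences with $w=0$ and $|\psi|/H\to0$.
\end{proposition}

\begin{proof}
Put $\alpha_1=|\psi|/H$ and $\alpha_2=|w|^2/H$. Then
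\[
\frac{H(\varphi(\zeta))}{H(\zeta)}-1\asymp\alpha_1+\alpha_2,\qquad
\frac{H(\varphi(\zeta),\zeta)}{H(\zeta)}=1+\frac{\psi}{2iH}+O(\alpha_2).
\]
Suppose that $s_q(\zeta)$ is small. The first relation and \eqref{e:mon} give $\alpha_1+\alpha_2=O(s_q)$. Move $(z,v,0)$ to $(i,0,0)$ by a Heisenberg translation and a dilation. This preserves the form \eqref{e:qp} and divides $\psi$ by $H(z,v,0)$. Near $(i,0,0)$ the distance $\beta$ is comparable to the Euclidean one. Since every iterate contracts $w$ by at least the factor $\|M\|_\infty$, we find $\sqrt{\alpha_2}=O(s_q)$ and
\[
s_1\asymp\alpha_1+\sqrt{\alpha_2}=O(s_q).
\]

So every limit datum has $q=1$, and \eqref{e:adm} means $N(\alpha_1^2+\alpha_2)\to0$. Its number $c$ is the limit of
\[
\big(H(\zeta)/H(\varphi(\zeta),\zeta)\big)^N=\exp\big(iN\psi/(2H)+o(1)\big).
\]
By the Schwarz--Pick lemma, replacing $\zeta$ by $(z,v,0)$ does not change the limit $(a,A)$ of $(\psi/|\psi|,M)$. By the same lemma, the rescaled $\psi$ tends to $0$ locally uniformly, so the limiting derivative is similar to $I\oplus A$. Finally, for $w=0$ we can choose $N$ so that $N\alpha_1/2$ tends to any given $t\ge0$.
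\end{proof}

We call \eqref{e:qp} \emph{quasi-parabolic} if $\psi$ is bounded and $\inf\Im\psi>0$. For these maps no hull is needed. Let $\mathcal C$ be the set of limits of $(\psi,M)$ along sequences with $w=0$ and $H\to\infty$.

\begin{thmc}
Let $\varphi$ be quasi-parabolic. Then $C_\varphi$ is bounded on $\Hh_\nu$ for every $\nu\ge d$, $\rho=0$, and
\[
\sigma(C_\varphi)=\sigma_e(C_\varphi)=\Lambda=\{0\}\cup\bigcup_{t\ge0,\ (a,A)\in\mathcal C}e^{ita}\,\Pi(A).
\]
\end{thmc}

\begin{proof}
The last equality follows from Proposition \ref{p:ex}. We have $H(\varphi_n(\zeta))\ge c\,(n+|w|^2)$ for $n\ge1$. So $(\alpha_1+\alpha_2)\circ\varphi_n\to0$ uniformly, and $\varphi_n^{-1}(V_{\delta,n})$ is empty for large $n$. Hence $\rho=0$.

We work with the operator \eqref{e:sieg}. Here $\chi$ is bounded and tends to $1$ as $H\to\infty$. Expanding the kernel in $w$ gives $\mathcal K=\bigoplus_l\mathcal K_l\otimes\mathcal P_l$, where $\mathcal K_l$ has kernel $H^{-\nu-l}$ on $\{w=0\}$ and $\mathcal P_l$ consists of the homogeneous polynomials of degree $l$ in $w$. Let $M^{(l)}$ denote the action of $M$ on $\mathcal P_l$ by composition.

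We use the series of \cite[Proposition 5]{Gu}. Choose $\alpha>0$ with $\|\psi-i\alpha\|_\infty<\alpha$. On the $l$th summand,
\begin{equation}\label{e:series}
TF=\chi\sum_{n\ge0}(\psi-i\alpha)^nM^{(l)}\,\frac{(iD)^ne^{-\alpha D}}{n!}F .
\end{equation}
The last operator has norm at most $\alpha^{-n}$. Expanding in matrix units shows that $M^{(l)}$ acts with norm at most $(\dim\mathcal P_l)^2\|M\|_\infty^l$. So the series converges absolutely in operator norm when summed over both $n$ and $l$, and $T$ is bounded.

The operator $T$ is triangular with respect to $l$. Its diagonal block $T_l$ is given by \eqref{e:series} with $\chi,\psi,M$ restricted to $w=0$. Each $T_l$ is triangular with respect to $E$, and so is every bounded holomorphic multiplier, as in Proposition \ref{p:mono}.

Fix $\lambda\ne0$. Call $(l,t)$ \emph{regular} if $\lambda$ is not an eigenvalue of $e^{ita}A^{(l)}$ for any $(a,A)\in\mathcal C$. In that case the matrix function $h=\chi e^{it\psi}M^{(l)}-\lambda$ on $\{w=0\}$ has a bounded inverse on $\{H>y\}$ for some $y$. Let $I\subset[t-\eta,t+\eta]$ be an interval. Compression to the range of $E(I)$ is multiplicative on multipliers, and $e^{-yD}h=h(\cdot+iy)e^{-yD}$. So the compression of $h$ is invertible, with inverse bounded uniformly for $\eta\le1$. By \eqref{e:series}, it differs from the compression of $T_l-\lambda$ by $o(1)$ as $\eta\to0$.

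By compactness, the compression of $T_l-\lambda$ to the range of $E[0,s]$ is therefore invertible whenever $(l,t)$ is regular for all $t\le s$. The restrictions of $T$ to large $l$, and of $T_l$ to large $t$, have small norm. Hence $\sigma(T)\subset\Lambda$.

Now let $0\ne\lambda\in\Lambda$. Take a pair $(l,t)$ that is not regular, with $l$ minimal and then $t$ minimal. Suppose that $T-\lambda$ is Fredholm. The blocks $T_j-\lambda$ with $j<l$ are invertible, so $S=(T_l-\lambda)^*$ has closed range and finite-dimensional kernel. The range $\mathcal M$ of $E[0,t]$ is invariant under $S$, and $S\mathcal M$ contains the range of $E[0,s]$ for every $s<t$. So $S$ maps $\mathcal M$ onto itself.

Choose $\zeta_k$ with $w=0$, $H(\zeta_k)\to\infty$ and $(\psi,M)(\zeta_k)\to(a,A)$, and $x\ne0$ with $(e^{ita}A^{(l)})^*x=\bar\lambda x$. For the kernel functions $L_\zeta$ of $\mathcal K_l$,
\[
T_l^*(L_\zeta\otimes x)=\overline{\chi(\zeta)}\,e^{-i\overline{\psi(\zeta)}D}L_\zeta\otimes M^{(l)}(\zeta)^*x .
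\]
Let $F_k$ be the normalization of $E(t,\infty)L_{\zeta_k}\otimes x$. By \eqref{e:spec} its spectral measure concentrates at $t$. Hence $F_k\to0$ weakly. Since $E(t,\infty)S=E(t,\infty)SE(t,\infty)$, we also get $E(t,\infty)SF_k\to0$ in norm.

A bounded right inverse of $S|_{\mathcal M}$ gives weakly null $G_k\in\mathcal M$ with $SG_k=-E[0,t]SF_k$. Then $F_k+G_k$ is weakly null, has norm at least $1$, and satisfies $S(F_k+G_k)\to0$. This is impossible, so $\lambda\in\sigma_e(T)$. Since $\sigma_e(T)$ is closed, it also contains $0$.
\end{proof}

We add a remark on the case $d=1$. In Theorem C the cluster values are taken as $\Im z\to\infty$, and they cannot be replaced by the essential range of the boundary function at infinity. For $\psi(z)=2i+e^{iz}$ that range is a circle, while the spectrum is $[0,1]$. So the inclusion stated for general $\psi$ in \cite[Theorem D]{Gu} fails for this symbol.

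\end{document}
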